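\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ee}{\varepsilon}
\newcommand{\Sz}{\mathcal S}

\begin{document}

\title{Zeros of high derivatives of the Riemann zeta function\\ to the left of the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Levinson and Montgomery, the Riemann hypothesis allows each derivative $\zeta^{(k)}(s)$ only finitely many non-real zeros to the left of the critical line. Their number has been known only for $k\le 3$. We determine it for all $k$ up to a bounded error, the main term being $(\frac12+\frac1{\pi e})k$, and obtain the corresponding count in the left half-plane unconditionally. After rescaling, these zeros approach the Szeg\H{o} curve. We also show that every sufficiently high derivative vanishes in the strip $0<\Re s<1/2$, so that the theorems of Speiser and Y\i ld\i r\i m can extend to only finitely many $k$.
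\end{abstract}

\section{Introduction}

The {\em Riemann zeta function} $\zeta(s)$, with $s=\sigma+it$, has real zeros at $-2,-4,\dots$ and all its other zeros are non-real, with $0<\sigma<1$. Speiser showed in \cite{Spe35} that the Riemann hypothesis is true exactly when $\zeta'(s)$ has no zeros with $0<\sigma<1/2$. To describe what happens for higher derivatives, set
\[
 \nu_k(\sigma_0):=\#\{\rho \ :\ \zeta^{(k)}(\rho)=0,\ \rho\notin\mathbb R,\ \Re\rho<\sigma_0\},
\]
where zeros are always counted with multiplicity. Call a real number $\sigma_0$ {\em admissible} if $\zeta(s)$ itself has no non-real zeros with $\sigma<\sigma_0$. Every $\sigma_0\le0$ is admissible, and the Riemann hypothesis says that $1/2$ is admissible. (The zero-free half-plane $\sigma>7/8$ of the recent preprint \cite{OAI26} makes $1/8$ admissible. None of our proofs depend on this.)

Spira proved in \cite{Spi65,Spi70} that $\nu_k(\sigma_0)$ is finite for $\sigma_0<0$. Levinson and Montgomery proved in \cite{LM74} that $\nu_1(0)=0$ and that, on the Riemann hypothesis, $\nu_k(1/2)$ is finite for every $k$. These theorems leave open the problem of how many zeros there are and where they lie. Y\i ld\i r\i m settled the next two cases in \cite{Yi96,Yi00}: we have $\nu_2(0)=\nu_3(0)=2$, and the Riemann hypothesis implies that $\zeta''$ and $\zeta'''$ have no zeros with $0\le\sigma<1/2$. For larger $k$ there are the computations of Farr and Pauli \cite{FP13}, covering $k\le28$ in a fixed rectangle. They suggest that, as $k$ increases, the zeros move along chains that continue into the right half-plane. To our knowledge not even the order of growth of $\nu_k(0)$ has been determined. The counting formulas of \cite{Be70,GS20} have errors with an unspecified dependence on $k$, and the results for large $k$ in \cite{BPS15} concern strips far to the right.

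\begin{theorem}\label{main}
Let $\sigma_0$ be admissible. Then as $k\to\infty$ we have
\[
 \nu_k(\sigma_0)=\left(\frac12+\frac1{\pi e}\right)k+O\left(\frac{k}{\log k}\right).
\]
In particular this holds unconditionally for $\nu_k(0)$, and on the Riemann hypothesis for $\nu_k(1/2)$.
\end{theorem}

Theorem \ref{main} is a consequence of a formula with a bounded error. Let $W$ be the Lambert function, defined for $x\ge0$ by $W(x)e^{W(x)}=x$.

\begin{theorem}\label{precise}
Let $\sigma_0$ be admissible and set $w:=W(k/(2\pi))$. Then as $k\to\infty$ we have
\begin{equation}\label{count}
 \nu_k(\sigma_0)=k\,A\left(\frac1w\right)+\frac{e+e^{-1}}{\pi}(\sigma_0-1)w+\frac{\log w}{2\pi e}+O(1),
\end{equation}
where the implied constant depends only on $\sigma_0$. The function $A$ is real analytic near $0$, does not depend on $\sigma_0$, and is defined in \eqref{Adef}.
\end{theorem}

The first two Taylor coefficients of $A$ are
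\begin{equation}\label{coeffs}
 A(0)=\frac12+\frac1{\pi e}\approx0.617,\qquad
 A'(0)=\frac{1+W(1/e)}2-\frac{(1+e^{-2})\arctan e}{\pi}\approx0.199.
\end{equation}

Admissibility is needed only to rule out zeros at a large height. This is done by the next result, which holds for every $k$ and is proved with the Jensen polynomials of the gamma factor.

\begin{theorem}\label{free}
Let $\sigma_0$ be admissible and $k\ge1$. Then $\zeta^{(k)}(s)\ne0$ for $\sigma<\sigma_0$ and $|t|\ge\max\{10k,60\}$.
\end{theorem}

Below the height $10k$ our results need no hypothesis. They show that the theorems of Speiser and Y\i ld\i r\i m on the strip $0<\sigma<1/2$ have no analog for any large $k$, whether or not the Riemann hypothesis is true.

\begin{theorem}\label{strip}
Fix real numbers $\sigma_1<\sigma_2$. As $k\to\infty$, the number of zeros of $\zeta^{(k)}(s)$ with $\sigma_1<\sigma<\sigma_2$ and $|t|\le10k$ is
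\[
 \frac{e+e^{-1}}{\pi}(\sigma_2-\sigma_1)\log\frac{k}{\log k}+O(1).
\]
These zeros are simple for large $k$, and have $|t|\sim k/(e\log k)$.
\end{theorem}

With Theorem \ref{free}, the Riemann hypothesis therefore implies that $\zeta^{(k)}(s)$ has a total of $\frac{\cosh 1}{\pi}\log(k/\log k)+O(1)$ zeros in $0<\sigma<1/2$.

The constants above come from the {\em Szeg\H{o} curve}
\[
 \Sz:=\{x\in\mathbb C\ :\ |xe^{1-x}|=1,\ |x|\le1\}.
\]
It meets the real axis at $1$ and at $-\mu$, where $\mu:=W(1/e)\approx0.278$, and it meets the imaginary axis at $\pm i/e$. Szeg\H{o} proved in \cite{Sz24} that the zeros of $\sum_{j\le k}(kx)^j/j!$ approach $\Sz$ and become equidistributed with respect to $\arg(xe^{1-x})$. The zeros of $\zeta^{(k)}(s)$ obey the same law.

\begin{theorem}\label{szego}
Fix $\beta$ with $-\mu<\beta<1$ and let $x_\beta$ be the point of $\Sz$ in the upper half-plane with real part $\beta$. Set $w:=W(k/(2\pi))$. For large $k$, each non-real zero $\rho$ of $\zeta^{(k)}(s)$ with $\Re\rho<1+\beta k/w$ and $|\Im\rho|\le10k$ is simple, and $(\rho-1)w/k$ is within $O(1/w)$ of $\Sz$. The number of these zeros is
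\[
 \frac{\pi-\arg x_\beta+\Im x_\beta}{\pi}\,k+O\left(\frac kw\right).
\]
The implied constants depend only on $\beta$.
\end{theorem}

Spira showed in \cite{Spi70} that $\zeta^{(k)}(s)$ has only real zeros in some left half-plane. We find the largest such half-plane.

\begin{theorem}\label{spira}
Let $\alpha_k$ be the infimum of the real parts of the non-real zeros of $\zeta^{(k)}(s)$, and set $w:=W(k/(2\pi))$. There is a function $B$, real analytic near $0$ with $B(0)=\mu$, such that as $k\to\infty$
\[
 \alpha_k=1-\frac kw\,B\left(\frac1w\right)+o(1).
\]
In particular $\alpha_k\sim-\mu k/\log k$.
\end{theorem}

All these non-real zeros are caused by the pole of $\zeta(s)$, as a comparison with entire $L$-functions confirms. The zeros of their derivatives were studied for fixed $k$ in \cite{Yi96b}.

\begin{theorem}\label{dirichlet}
Let $\chi$ be a real primitive character of conductor $q\ge3$. For all sufficiently large $k$, the zeros of $L^{(k)}(s,\chi)$ with $\sigma<0$ are all real. If $L(s,\chi)$ satisfies the Riemann hypothesis then the same is true of the zeros with $\sigma<1/2$.
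\end{theorem}

Theorem \ref{free} is proved in Sect.~\ref{sjen}. In Sect.~\ref{sasy} we find the asymptotics of the entire part of $\zeta^{(k)}(s)$, uniformly in a half-strip. At the single point $s=1$ this is the problem of the asymptotics of the Stieltjes constants, treated with the saddle-point method by Matsuoka \cite{Ma85} and by Knessl and Coffey \cite{KC11}. The zeros appear where the entire part balances the polar part. They are located in Sect.~\ref{szer} and counted in Sect.~\ref{scou}.

\section{Preliminaries}

Logarithms and square roots take their principal values, and $f^*(z)$ means $\overline{f(\bar z)}$. We use the variable $z:=s-1$, so that $\Im z=t$. Put
\begin{equation}\label{wr}
 w:=W\left(\frac k{2\pi}\right),\qquad r:=\frac kw,\qquad\text{so that}\qquad \log\frac r{2\pi}=w.
\end{equation}
Then $w=\log(k/\log k)+O(1)$ as $k\to\infty$.

In the half-plane $\Re x\le1$, the curve $\Sz$ is the zero set of
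\[
 S(x):=\log|x|+1-\Re x=\Re(\log x+1-x).
\]
We have $S<0$ on the interval $(-\mu,1)$, with $S(0)=-\infty$. The gradient of $S$ has modulus $|1/x-1|$ and vanishes only at $x=1$. Hence, for $x$ in a fixed compact subset of $\Re x<1$, the bound $S(x)=O(1/w)$ implies that $x$ is within $O(1/w)$ of $\Sz$.

The functional equation of $\zeta$ may be written as
\begin{equation}\label{fe}
 \zeta(1-y)=g(y)+g^*(y)\qquad\text{for}\qquad g(y):=(2\pi)^{-y}e^{\pi iy/2}\,\Gamma(y)\zeta(y),
\end{equation}
and we note that $g^*(y)=e^{-\pi iy}g(y)$. For $\Re y\ge2$, Stirling's formula and $\zeta(y)=1+O(2^{-\Re y})$ give
\begin{equation}\label{stir}
 g(y)=\sqrt{\frac{2\pi}y}\,e^{\phi(y)}\left(1+O\left(\frac1{\Re y}\right)\right),\qquad
 \phi(y):=y\left(\log\frac y{2\pi}+\frac{\pi i}2-1\right).
\end{equation}
In particular $g(y)$ and $g^*(y)$ are $O(|y|^{3/2})$ on the line $\Re y=2$. For $k\ge3$ define
\begin{equation}\label{Edef}
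 E(z):=\frac{k!}{2\pi i}\int_{\mathcal C}\frac{g(y)}{(y+z)^{k+1}}\,dy.
\end{equation}
Here $\mathcal C$ runs up the line $\Re y=2$, making a bounded detour to the right if this is needed to keep $-z$ on its left. The function $E$ is entire, and $E^*$ is given by the same integral with $g^*$ in place of $g$.

\begin{lemma}\label{decomp}
For $k\ge3$ and $z\ne0$ we have
\[
 (-1)^k\zeta^{(k)}(1+z)=\frac{k!}{z^{k+1}}+E(z)+E^*(z).
\]
\end{lemma}
\begin{proof}
By \eqref{fe}, $E+E^*$ is the integral \eqref{Edef} with $\zeta(1-y)$ in place of $g(y)$. Since $\zeta(1-y)\ll|y|^2$ for $\Re y\le2$ and $|y|\ge1$, we may close the path to the left. The pole at $y=-z$ contributes $(-1)^k\zeta^{(k)}(1+z)$ and the pole at $y=0$ contributes $-k!/z^{k+1}$.
\end{proof}

\section{Jensen polynomials and a zero-free region}\label{sjen}

Write $\zeta(s)=h(s)\xi(s)$, where $\xi$ is the Riemann xi function and
\[
 h(s):=\frac{\pi^{s/2}}{(s-1)\,\Gamma(s/2+1)}.
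\]
The {\em reciprocal Jensen polynomial} of degree $k$ of $h$ at the point $s$ is
\begin{equation}\label{Jdef}
 J_{k,s}(X):=\sum_{j=0}^k\binom kj h^{(j)}(s)X^{k-j}=\frac{d^k}{dx^k}\Bigl[e^{Xx}h(s+x)\Bigr]_{x=0}.
\end{equation}
Let $D$ denote differentiation. For each fixed $s$, the operator $J_{k,s}(D)$ has constant coefficients, and Leibniz's rule says that
\begin{equation}\label{leib}
 \zeta^{(k)}(s)=\bigl(J_{k,s}(D)\,\xi\bigr)(s).
\end{equation}
We will factor this operator and apply one factor at a time. This is the classical argument of Hermite and Poulain with a half-plane replacing the real line; see \cite[Sect. 3]{OS21} for the real case and for Jensen polynomials of products.

\begin{lemma}\label{jroots}
If $|t|\ge\max\{10k,60\}$ then all zeros of $J_{k,s}(X)$ have positive real part.
\end{lemma}
\begin{proof}
Expand $h'(s+x)/h(s+x)=\sum_{m\ge0}p_mx^m$. With $\psi=\Gamma'/\Gamma$ we have
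\[
 p_0=\frac{\log\pi}2-\frac1{s-1}-\frac12\psi\left(\frac s2+1\right),\qquad
 (-1)^mp_m=\sum_{n=1}^\infty\frac1{(s+2n)^{m+1}}-\frac1{(s-1)^{m+1}}\quad(m\ge1).
\]
The formula
\[
 \psi(y)=\log y-\frac1{2y}+\int_0^\infty\frac{\{x\}-1/2}{(x+y)^2}\,dx
\]
shows that $|\psi(y)-\log y|\le(1+\pi)/(2|\Im y|)$ for non-real $y$. As $|t|\ge60$, we obtain
\begin{equation}\label{p0}
 \Re p_0\le-\frac12\log\frac{30}\pi+\frac1{60}+\frac{1+\pi}{120}<-1.
\end{equation}
Comparison with an integral gives $\sum_n|s+2n|^{-2}\le\pi/(2|t|)+1/t^2$, and so
\begin{equation}\label{pm}
 |p_m|\le|t|^{1-m}\left(\frac\pi{2|t|}+\frac2{t^2}\right)\le\frac2{|t|^m}\qquad(m\ge1).
\end{equation}

Now suppose $\Re X\le0$, making $|X+p_0|>1$. Write $e^{Xx}h(s+x)=\sum_jc_jx^j$. Then $c_0=h(s)\ne0$, and logarithmic differentiation gives
\[
 (j+1)c_{j+1}=(X+p_0)c_j+\sum_{m=1}^jp_mc_{j-m}.
\]
We claim that $|c_j|\le2k|c_{j+1}|$ for $0\le j<k$. If this holds for all indices below $j$ then $|c_{j-m}|\le(2k)^m|c_j|$, and \eqref{pm} implies
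\[
 k|c_{j+1}|\ge(j+1)|c_{j+1}|\ge\Bigl(1-2\sum_{m\ge1}5^{-m}\Bigr)|c_j|=\frac{|c_j|}2.
\]
The claim follows by induction. Therefore $J_{k,s}(X)=k!\,c_k\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $\mathbb H$ be the half-plane $\sigma<\sigma_0$. If a polynomial $p$ has no zeros in $\mathbb H$ then $\Re(p'/p)\le0$ there. So $(D-X)p$ has no zeros in $\mathbb H$ when $\Re X>0$. Fix $s\in\mathbb H$ with $|t|\ge\max\{10k,60\}$. By Lemma \ref{jroots} and $k$ applications of this remark, $J_{k,s}(D)p$ has no zeros in $\mathbb H$.

The function $\xi$ is entire of order $1/2$ in the variable $(s-1/2)^2$, and its zeros are the non-real zeros of $\zeta$. Since $\sigma_0$ is admissible, its partial Hadamard products are polynomials with no zeros in $\mathbb H$, and they converge to $\xi$ locally uniformly. By Hurwitz's theorem, $J_{k,s}(D)\xi$ either has no zeros in $\mathbb H$ or vanishes identically. In the second case $\xi$ would be of exponential type, which is false by Stirling's formula. Hence $\zeta^{(k)}(s)\ne0$ by \eqref{leib}.
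\end{proof}

\section{The asymptotics of $E(z)$}\label{sasy}

Fix $\delta$ with $0<\delta\le1/4$. From here on $k$ is large in terms of $\delta$, and implied constants may depend on $\delta$. We work in the half-strips
\begin{align*}
 \Omega&:=\{z\ :\ \Re z\le(1-\delta)r,\ \ -3r\le t\le10k\},\\
 \Omega'&:=\{z\ :\ \Re z<(1-\delta/2)r,\ \ -4r<t<11k\}.
\end{align*}
A saddle-point $y_0$ of $e^{\phi(y)}(y+z)^{-k}$ and the value $u=\phi'(y_0)$ are linked by
\begin{equation}\label{saddle}
 y_0=\frac ku-z,\qquad u=\log\frac{y_0}{2\pi}+\frac{\pi i}2.
\end{equation}

\begin{lemma}\label{ulem}
For $z\in\Omega'$ put $u_1:=\log\frac{r-z}{2\pi}+\frac{\pi i}2$. Then \eqref{saddle} has a unique solution with $|u-u_1|<1$. It is holomorphic in $z$ and satisfies
\begin{equation}\label{uest}
 u=u_1+O(1/w),\qquad y_0=(r-z)(1+O(1/w)),\qquad\Re y_0\ge\delta r/4,\qquad0<\Im u<\pi.
\end{equation}
Also
\begin{equation}\label{phibig}
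 \Re\phi(y_0)\ge\frac w2\Re y_0\ge\frac{\delta k}8.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Re(r-z)>\delta r/2$, and $\Re u_1=w+\log(|r-z|/r)$ by \eqref{wr}. So every $u$ with $|u-u_1|\le1$ has $\Re u\ge w-O(1)$ and $|u-w|\ll|r-z|/r$. For such $u$,
\[
 \frac ku-z=(r-z)+\frac{r(w-u)}u=(r-z)\left(1+O\left(\frac1w\right)\right).
\]
Thus \eqref{saddle} takes the form $u=u_1+O(1/w)$, with the error holomorphic in $u$ and $z$. Rouch\'e's theorem gives exactly one solution. It is simple, and so it depends holomorphically on $z$.

If $|z|\le20k$ then $u=w+O(\log w)$, so that $k/u=r(1+o(1))$ and $\Re y_0\ge\delta r/4$. If $|z|>20k$ then $\Re z<-k$ and so $\Re y_0>k$. In both cases $\Im u=\arg y_0+\pi/2$ lies in $(0,\pi)$. Hence $\Im y_0<-t<4r$ and
\[
 \Re\phi(y_0)=\Re\bigl(y_0(u-1)\bigr)\ge(\Re u-1)\Re y_0-4\pi r,
\]
which implies \eqref{phibig}.
\end{proof}

\begin{theorem}\label{asy}
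Uniformly for $z\in\Omega'$ we have
\begin{equation}\label{Easy}
 E(z)=M(z)\left(1+O\left(\frac1w\right)\right)\qquad\text{for}\qquad M(z):=\sqrt{\frac{2\pi}{y_0}}\,u^ke^{-zu-y_0}.
\end{equation}
If in addition $t\ge3r$ then $E^*(z)\ll e^{-\pi r}|M(z)|$.
\end{theorem}
\begin{proof}
Put $R:=k/|u|\le2r$. The circle $|y+z|=R$ passes through $y_0$. By Cauchy's theorem we may replace $\mathcal C$ in \eqref{Edef} by the boundary of the union of the half-plane $\Re y<2$ and the disk $|y+z|<R$. This boundary consists of a circular part, which may be the whole circle, and a straight part on $\Re y=2$. Note that $\phi(y_0)=k-zu-y_0$.

On the straight part we have $|y+z|\ge\max\{R,1\}$, because $R\sim r$ if $|z|\le20k$ and $\Re z<-k$ otherwise. With $v=\Im(y+z)$, its contribution to $E(z)$ or to $E^*(z)$ is
\[
 \ll k!\,\max\{R,1\}^{3-k}\int_{-\infty}^\infty\frac{(k+|v|)^{3/2}}{\max\{1,|v|\}^4}\,dv
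 \ll k^6|u|^ke^{-k}\ll k^6|y_0|^{1/2}e^{-\Re\phi(y_0)}|M(z)|.
\]
Since $|y_0|\le\Re y_0+12k$, this is $O(e^{-\delta k/10}|M(z)|)$ by \eqref{phibig}.

On the circular part write $y=-z+(k/u)e^{i\theta}$, where $\theta$ runs over the set $I\subseteq[-\pi,\pi]$ on which $\Re y\ge2$. Then $|y-y_0|\le2r|\theta|$ and
\[
 \phi(y)-\phi(y_0)=k(e^{i\theta}-1)+T(\theta),\qquad T(\theta):=y\log\frac y{y_0}-(y-y_0).
\]
The bound $x\log x-x+1\ll|x-1|^2$ holds throughout $|\arg x|<\pi$. Taking $x=y/y_0$ shows
\begin{equation}\label{Tb}
 T(\theta)\ll\frac{|y-y_0|^2}{|y_0|}\ll r\theta^2=\frac{k\theta^2}w.
\end{equation}
By \eqref{stir}, the circular part contributes $M(z)$ times
\begin{equation}\label{arc}
 \frac{k!\,e^k}{2\pi k^k}\int_Ie^{k(e^{i\theta}-1-i\theta)}\cdot e^{T(\theta)}\sqrt{\frac{y_0}y}\left(1+O\left(\frac1{\Re y}\right)\right)d\theta.
\end{equation}
We compare this with Cauchy's formula for the $k$th Taylor coefficient of the exponential function:
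\[
 \frac{k!\,e^k}{2\pi k^k}\int_{-\pi}^\pi e^{k(e^{i\theta}-1-i\theta)}\,d\theta=1.
\]
The factor before these integrals is $O(\sqrt k)$. From $1-\cos\theta\ge2\theta^2/\pi^2$ and \eqref{Tb},
\[
 \bigl|e^{k(e^{i\theta}-1-i\theta)}\bigr|\,e^{|T(\theta)|}\le e^{-k\theta^2/6}\qquad(\theta\in I).
\]
Also $|y_0/y|\le1+R\le k$ on $I$. The range $|\theta|>\delta/16$ is therefore exponentially small in $k$ in both integrals. For $|\theta|\le\delta/16$ we have $|y-y_0|\le\frac12\Re y_0$, so that $\theta\in I$, $\Re y\gg r$ and $\sqrt{y_0/y}=1+O(|\theta|)$. Hence \eqref{arc} differs from $1$ by
\[
 \ll\sqrt k\int_{-\infty}^\infty e^{-k\theta^2/6}\left(\frac{k\theta^2}w+|\theta|+\frac1r\right)d\theta\ll\frac1w.
\]
This proves \eqref{Easy}.

The same estimates show that \eqref{arc} remains bounded when its integrand is replaced by its absolute value. If $t\ge3r$ then $\Im y\le-r$ on the circle, and so $|g^*(y)|\le e^{-\pi r}|g(y)|$ there. The bound for $E^*$ follows.
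\end{proof}

\begin{cor}\label{Qcor}
For $z\in\Omega$ we have $E(z)\ne0$ and
\begin{equation}\label{logder}
 E'(z)/E(z)=-u+O(1/r).
\end{equation}
Put $Q:=E^*/E$. On the part of $\Omega$ with $|t|\le3r$ we may write $Q=e^{i\vartheta}$, where $\vartheta$ is holomorphic, real on the real axis, and satisfies
\begin{equation}\label{theta}
 \vartheta'(z)=\pi+O(1/w).
\end{equation}
For all $z\in\Omega$ with $t\ge0$,
\begin{equation}\label{Qb}
 |Q(z)|\le e^{-3\min\{t,r\}}.
\end{equation}
\end{cor}
\begin{proof}
By \eqref{uest} and \eqref{Easy}, a branch of $\log E$ on $\Omega'$ is
\[
 (k\log u-zu-y_0)+\frac12\log\frac{2\pi}{r-z}+O(1/w).
\]
Equations \eqref{saddle} give $y_0'=y_0u'$, so the derivative of the first term is $-u+(k/u-z-y_0)u'=-u$. The second term has derivative $O(1/r)$. So has the holomorphic error at points of $\Omega$, by Cauchy's estimate on disks of radius $\delta r/4$. This is \eqref{logder}.

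It follows that for $|t|\le3r$ the logarithmic derivatives of $E$ and $E^*$ are $-\log\frac{r-z}{2\pi}\mp\frac{\pi i}2+O(1/w)$, respectively. Since $|Q|=1$ on the real axis we obtain $\vartheta$ and \eqref{theta}. Integrating vertically gives $\Im\vartheta\ge3t$ for $0\le t\le3r$, which proves \eqref{Qb} in this range. For $t\ge3r$ it follows from Theorem \ref{asy}.
\end{proof}

\section{Zeros near the Szeg\H{o} curve}\label{szer}

The zeros of $\zeta^{(k)}(1+z)$ are those of the entire function
\[
 N(z):=\frac{(-1)^kz^{k+1}}{k!}\,\zeta^{(k)}(1+z),
\]
which is real on the real axis. By Lemma \ref{decomp} and Corollary \ref{Qcor}, on $\Omega$ we have
\begin{equation}\label{NG}
 N=1+G\cdot(1+Q)\qquad\text{for}\qquad G(z):=\frac{z^{k+1}E(z)}{k!},
\end{equation}
and
\begin{equation}\label{Gder}
 \frac{G'(z)}{G(z)}=\frac{k+1}z-u+O\left(\frac1r\right).
\end{equation}

To describe $G$ on the scale $z=rx$, consider the equations
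\[
 Y=\frac1{1+\ee v}-x,\qquad v=\log Y+\frac{\pi i}2.
\]
For $x$ in a compact subset of $\Re x<1$ and $\ee$ small and complex, Rouch\'e's theorem gives a unique solution $v$ within distance $1$ of $\log(1-x)+\pi i/2$. It is holomorphic in $(x,\ee)$. When $z=rx$ and $\ee=1/w$ these are the equations \eqref{saddle}, with $u=w+v$ and $y_0=rY$. For $0\le\arg x\le\pi$ define
\begin{equation}\label{Phi}
 \Phi(x,\ee):=\log x+\log(1+\ee v)+1-x(1+\ee v)-\ee Y.
\end{equation}
Then $\Phi(x,\ee)-\log x$ is holomorphic in $(x,\ee)$ and
\begin{equation}\label{Phiexp}
 \Phi(x,\ee)=\log x+1-x+\ee(1-x)\left(\log(1-x)+\frac{\pi i}2-1\right)+O(\ee^2).
\end{equation}

\begin{lemma}\label{Glem}
The following hold for $z\in\Omega$.
\begin{enumerate}
\item For $z=rx$ with $0<|x|\le3$ and $t\ge0$, the function $G$ has a continuous logarithm $H$ with
\[
 H(z)=k\,\Phi(x,1/w)-\tfrac12\log w+\log x-\tfrac12\log(1-x)+O(1/w).
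\]
In particular $\log|G(z)|=kS(x)+\log|x|+O(k/w)$.
\item If $|z|\ge2r$ then $|G(z)|\ge e^{k/2}$.
\item If $0<t\le2r$ then $\frac{\partial}{\partial t}\log|G(z)|$ is bounded below by a positive constant.
\item If $\Re z\le-r/10$ and $|t|\le2$ then $\Re(G'/G)\le-w/2$ and $\Im(G'/G)=O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Theorem \ref{asy} and Stirling's formula give
\[
 G(z)=\frac z{\sqrt{ky_0}}\left(\frac{zu}k\right)^ke^{k-zu-y_0}\,(1+O(1/w)).
\]
Substituting $zu=kx(1+\ee v)$ and $y_0=k\ee Y$ with $\ee=1/w$ proves (i). If $|z|\ge2r$ then $|zu/k|\ge2-o(1)$ and $|y_0|\ll|z|$. Also $k-zu-y_0=\phi(y_0)$ has positive real part, and (ii) follows. By \eqref{Gder},
\[
 \frac{\partial}{\partial t}\log|G(z)|=\frac{(k+1)t}{|z|^2}+\Im u+O\left(\frac1r\right).
\]
For $0<t\le2r$ we have $\Im u\ge\pi/2-\arctan(2/\delta)+O(1/w)$ by \eqref{uest}, giving (iii). Part (iv) is immediate from \eqref{Gder} and \eqref{uest}.
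\end{proof}

Since $S(-1/10)<0$, parts (i), (ii) and (iv) show that there is a unique real $z_0<-r/10$ with $|G(z_0)|=1$, and that
\begin{equation}\label{z0}
 z_0/r=-\mu+O(1/w).
\end{equation}

\begin{prop}\label{loc}
Fix $\eta$ with $0<\eta\le1$. For $k$ large in terms of $\delta$ and $\eta$ the following hold.
\begin{enumerate}
\item Every zero $z\in\Omega$ of $N$ with $t>0$ is simple and has $\Re z>z_0-\eta$ and $|z|<2r$. The point $z/r$ is within $O(1/w)$ of $\Sz$.
\item The function $N$ has $O(1)$ real zeros in $[z_0-5,z_0+1]$ and none in $[z_0+1,(1-\delta)r]$.
\item The function $N$ has a zero at $z_0+i+O(1/w)$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $z=rx$ be a zero with $t\ge1$. Then $|Q(z)|\le e^{-3}$, and so $1/2\le|G(z)|\le2$ by \eqref{NG}. Lemma \ref{Glem} (ii) gives $|x|<2$, and then part (i) gives $|x|\gg1$ and $S(x)=O(1/w)$. Thus $x$ is within $O(1/w)$ of $\Sz$. If we had $\Re z\le z_0-\eta$, parts (iii) and (iv) would give $|G(z)|\ge|G(\Re z)|\ge e^{\eta w/2}$, which is false. The zero is simple because
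\[
 N'(z)=-\frac{G'(z)}{G(z)}-\frac{Q'(z)}{1+Q(z)}=-w\,\frac{1-x}x+O(1)\ne0.
\]

The strip $0\le t\le1$ is treated in three pieces. For $\Re z\ge z_0+1$ we have $|G(z)|\le1/3$. This follows from Lemma \ref{Glem} (iv) when $\Re z\le-r/10$. Otherwise it follows from part (i), since then $S(z/r)$ is at most a negative constant. As $|Q|\le1$, this piece contains no zeros.

Next suppose $z$ is a zero with $0<t\le1$ and $\Re z\le z_0-\eta$. By Lemma \ref{Glem} (iv), $1/G=o(1)$ uniformly on the half-strip $\Re z\le z_0-\eta/2$, $|t|\le2$. Cauchy's estimate then gives $(1/G)'=o(1)$ on the segment from $\bar z$ to $z$. The function $N/G=1+Q+1/G$ vanishes at both ends of this segment. In particular $Q(z)=-1+o(1)$, which forces $t=o(1)$ by \eqref{Qb}. Then \eqref{theta} shows that $Q=-1+o(1)$ and $(N/G)'=-\pi i+o(1)$ along the whole segment. So $N/G$ takes different values at its two ends, a contradiction.

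The remaining piece lies in the disk $|z-z_0|\le6$, where $z/r=-\mu+O(1/w)$ by \eqref{z0}. Put $K:=Ge^{i\vartheta/2}$, so that
\[
 N=1+2K\cos(\vartheta/2),\qquad N'=K\vartheta'\cdot\bigl(\kappa\cos(\vartheta/2)-\sin(\vartheta/2)\bigr)\quad\text{for}\quad\kappa:=\frac{2K'}{K\vartheta'}.
\]
Since $N$ and $\vartheta$ are real on the real axis, so are $K$ and $\kappa$. By \eqref{theta} and \eqref{Gder} we have $\kappa=O(w)$ for $|z-z_0|\le r/10$. Hence $\kappa'=O(w/r)=o(1)$ on our disk. The zeros of $N'$ are the solutions of $\tan(\vartheta/2)=\kappa$. For $0<t\le1$ we have
\[
 \Im\tan(\vartheta/2)\ge\tanh(\Im\vartheta/2)\ge\tanh(3t/2)\ge t/2,\qquad\Im\kappa=o(t).
\]
So $N'\ne0$ there, completing the proof of (i). On $[z_0-5,z_0+1]$ the function $\tan(\vartheta/2)-\kappa$ has $O(1)$ poles and a positive derivative between them. Therefore $N'$ has $O(1)$ zeros in this interval, all simple, and (ii) follows from Rolle's theorem.

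For (iii), let $\lambda$ and $C$ be the values of $G'/G$ and $G\cdot(1+Q)$ at $z_0+i$. Lemma \ref{Glem} (iv) and \eqref{Qb} give $|\lambda|\ge w/2$ and $1\ll|C|\ll1$. On our disk $(G'/G)'=O(w/r)$ and $Q'=O(1)$. Hence
\[
 N(z_0+i+\omega/\lambda)=1+Ce^\omega+o(1)
\]
uniformly for bounded $\omega$. Rouch\'e's theorem provides a zero with $|\omega-\log(-1/C)|<1$.
\end{proof}

\section{Counting the zeros}\label{scou}

Suppose $(\delta-\mu)r\le b\le(1-\delta)r$, and let $n(b)$ be the number of non-real zeros of $N$ with $\Re z<b$ and $|t|\le10k$. By Lemma \ref{Glem} (i) there is a constant $c\in(0,1)$, depending only on $\delta$, such that
\begin{equation}\label{small}
 |G(b+it)|\le1/3\qquad(0\le t\le cr).
\end{equation}
By parts (ii) and (iii) there is then a unique point $z_1=b+it_1$ with $cr<t_1<2r$ and $|G(z_1)|=1$.

\begin{prop}\label{arg}
Uniformly for $b$ in this range we have
\[
 n(b)=\frac1\pi\Im\bigl(H(z_0)-H(z_1)\bigr)+O(1).
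\]
\end{prop}
\begin{proof}
By \eqref{theta} we may choose $a\in[z_0-5,z_0-1]$ with $Q(a)=1$. Proposition \ref{loc} shows that the rectangle $a<\Re z<b$, $|t|<2r$ contains all the zeros counted by $n(b)$, together with $O(1)$ real zeros. Let $\mathcal P$ be the upper half of its boundary, running from $a$ through $a+2ri$ and $b+2ri$ to $b$. Put $G_1:=G\cdot(1+Q)=N-1$.

On the first two sides of $\mathcal P$ we have $|G|\ge e^{w/2}$ by Lemma \ref{Glem}. We also have $\Re(1+Q)\ge1/2$ there. For $t\ge1$ this follows from \eqref{Qb}, and for $t\le1$ it holds because $\arg Q(a+it)=O(1/w)$ by \eqref{theta}. Hence $|G_1|>1$ on these sides.

On the third side, $|G_1|<1$ for $t\le cr$ by \eqref{small}. For $t\ge cr$ both $Q$ and $Q'$ are $O(e^{-cr})$, so $|G_1|$ is strictly increasing in $t$ by Lemma \ref{Glem} (iii). There is thus exactly one point $z_2$ of $\mathcal P$ with $|G_1(z_2)|=1$, and $z_2=z_1+O(e^{-cr})$. It is the only possible zero of $N$ on $\mathcal P$. We may assume $N(z_2)\ne0$, because decreasing $b$ by a small enough amount achieves this, leaves $n(b)$ unchanged, and moves $z_1$ as little as we please.

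Before $z_2$ we have $N=G\cdot(1+Q)(1+1/G_1)$, where the last two factors have positive real part. After $z_2$ we have $\Re N>0$. The change in $\arg N$ along $\mathcal P$ is therefore
\[
 \Im\bigl(H(z_2)-H(a)\bigr)+O(1)=\Im\bigl(H(z_1)-H(z_0)\bigr)+O(1),
\]
where we used \eqref{Gder} and Lemma \ref{Glem} (iv). Since $N=N^*$ and $\mathcal P$ runs clockwise, the number of zeros in the rectangle is $-1/\pi$ times this change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{szego}]
Choose $\delta$ with $\delta-\mu\le\beta\le1-\delta$ and take $b=\beta r$. The simplicity and the location of the zeros are given by Proposition \ref{loc} (i). Lemma \ref{Glem} (i) implies $z_1/r=x_\beta+O(1/w)$, and then
\[
 \Im H(z_0)=\pi k+O(k/w),\qquad\Im H(z_1)=(\arg x_\beta-\Im x_\beta)k+O(k/w).
\]
Now apply Proposition \ref{arg}.
\end{proof}

For the finer results we follow the curve $\Re\Phi(x,\ee)=0$ as $\ee$ varies. The derivative $\partial_x\Phi(x,0)=1/x-1$ equals $-1-1/\mu$ at $x=-\mu$ and equals $-1-ie$ at $x=i/e$. So $\Re\Phi(x,0)$ has a non-zero derivative along the real axis at the first point and along the imaginary axis at the second. For small real $\ee$, the implicit function theorem gives real analytic functions $x_0(\ee)\in\mathbb R$ and $x_1(\ee)\in i\mathbb R$ with
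\[
 \Re\Phi(x_j(\ee),\ee)=0,\qquad x_0(0)=-\mu,\qquad x_1(0)=i/e.
\]
Define
\begin{equation}\label{Adef}
 A(\ee):=\frac1\pi\Im\bigl(\Phi(x_0(\ee),\ee)-\Phi(x_1(\ee),\ee)\bigr),\qquad B(\ee):=-x_0(\ee).
\end{equation}

The values \eqref{coeffs} come from \eqref{Phiexp} as follows. At $x_0(\ee)$ we have $\Im\Phi=\pi+\ee(1+\mu)\pi/2+O(\ee^2)$. At $x=i/e$, write the coefficient of $\ee$ in \eqref{Phiexp} as
\[
 d_1+id_2=(1-i/e)\left(\tfrac12\log(1+e^{-2})-1+i\arctan e\right).
\]
The condition $\Re\Phi=0$ gives $x_1'(0)=-id_1/e$. So at $x_1(\ee)$ we have $\Im\Phi=\pi/2-1/e+\ee(d_1/e+d_2)+O(\ee^2)$, and $d_1/e+d_2=(1+e^{-2})\arctan e$.

\begin{prop}\label{fine}
We have $z_0=r\,x_0(1/w)+o(1)$. Uniformly for $b$ in any fixed bounded interval,
\[
 n(b)=k\,A\left(\frac1w\right)+\frac{e+e^{-1}}\pi\,bw+\frac{\log w}{2\pi e}+O(1).
\]
\end{prop}
\begin{proof}
Take $\delta=1/4$ and abbreviate $\Phi(x)=\Phi(x,1/w)$, $x_j=x_j(1/w)$. Both $z_0/r$ and $x_0$ are within $O(1/w)$ of $-\mu$. Both $z_1/r$ and $x_1$ are within $O(1/w)$ of $i/e$. Since $\Re H(z_j)=0=\Re\Phi(x_j)$, Lemma \ref{Glem} (i) gives
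\begin{equation}\label{two}
 k\Re\bigl(\Phi(z_j/r)-\Phi(x_j)\bigr)=\tfrac12\log w+O(1),\qquad\Im H(z_j)=k\Im\Phi(z_j/r)+O(1).
\end{equation}

Between $x_0$ and $z_0/r$ we have $\Phi'=-1-1/\mu+O(1/w)$. The first part of \eqref{two} then shows $z_0/r-x_0\ll(\log w)/k$, which is our first claim. As $\Im\Phi'=O(1/w)$ on this real segment,
\begin{equation}\label{im0}
 \Im H(z_0)=k\Im\Phi(x_0)+O(1).
\end{equation}

Since $x_1$ is purely imaginary, we may write $k(z_1/r-x_1)=bw+i\tau$ with $\tau$ real. Then
\[
 k\bigl(\Phi(z_1/r)-\Phi(x_1)\bigr)=(bw+i\tau)\bigl(-1-ie+O(1/w)\bigr).
\]
Taking real parts and using \eqref{two} shows first that $\tau=O(w)$, and then that $e\tau=bw+\frac12\log w+O(1)$. The imaginary part is $-ebw-\tau+O(1)$. Hence
\begin{equation}\label{im1}
 \Im H(z_1)=k\Im\Phi(x_1)-(e+e^{-1})bw-\frac{\log w}{2e}+O(1).
\end{equation}
Inserting \eqref{im0} and \eqref{im1} into Proposition \ref{arg} finishes the proof.
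\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{precise}]
For admissible $\sigma_0$ and large $k$, Theorem \ref{free} implies $\nu_k(\sigma_0)=n(\sigma_0-1)$. Proposition \ref{fine} now gives \eqref{count}. Theorem \ref{main} follows since $A(1/w)=A(0)+O(1/\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strip}]
For large $k$ the strip contains no real zeros, by Proposition \ref{loc} (ii). The required number is therefore the limit of $n(\sigma_2-1)-n(b)$ as $b$ decreases to $\sigma_1-1$. It has the stated size by Proposition \ref{fine} and the estimate $w=\log(k/\log k)+O(1)$. By Proposition \ref{loc} (i) each of these zeros is simple and has $z/r=\pm i/e+O(1/w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spira}]
By Theorem \ref{free} with $\sigma_0=0$, zeros with $|t|>10k$ have $\sigma\ge0$ once $k\ge6$. Parts (i) and (iii) of Proposition \ref{loc}, with $\eta$ arbitrarily small, then show that $\alpha_k=1+z_0+o(1)$. Lastly $z_0=-rB(1/w)+o(1)$ by Proposition \ref{fine}.
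\end{proof}

\section{Dirichlet $L$-functions}

Let $\chi$ be a real primitive character of conductor $q\ge3$, with $\chi(-1)=(-1)^{\mathfrak a}$ for $\mathfrak a\in\{0,1\}$. Implied constants may now depend on $q$.

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Write $L(s,\chi)=h(s)\Lambda(s)$ with $h(s):=(\pi/q)^{s/2}/\Gamma((s+\mathfrak a)/2)$. Then $\Lambda(s)=\Lambda(1-s)$ is entire of order $1$ and not of exponential type. Its zeros are the non-trivial zeros of $L(s,\chi)$. In the proof of Lemma \ref{jroots} we now have
\[
 p_0=\frac12\log\frac\pi q-\frac12\psi\left(\frac{s+\mathfrak a}2\right),\qquad(-1)^mp_m=\sum_{n=0}^\infty\frac1{(s+\mathfrak a+2n)^{m+1}}\quad(m\ge1),
\]
and the bounds \eqref{p0}, \eqref{pm} still hold. The proof of Theorem \ref{free} then shows that $L^{(k)}(s,\chi)\ne0$ for $\sigma<\sigma_0$ and $|t|\ge\max\{10k,60\}$. Here $\sigma_0=0$ in general, and $\sigma_0=1/2$ if $L(s,\chi)$ satisfies the Riemann hypothesis.

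For $|t|\le10k$ we use the functional equation in the form $L(1-y,\chi)=g(y)+g^*(y)$, where
\[
 g(y):=q^{-1/2}e^{-\pi i\mathfrak a/2}\left(\frac{2\pi}q\right)^{-y}e^{\pi iy/2}\,\Gamma(y)L(y,\chi).
\]
Apart from a constant factor, this $g$ satisfies \eqref{stir} with $2\pi/q$ replacing $2\pi$ in the definition of $\phi$. It also satisfies $|g^*(y)|=e^{\pi\Im y}|g(y)|$. These are the only properties of $g$ used in Sect.~\ref{sasy}. So Corollary \ref{Qcor} holds once we make the same replacement in \eqref{wr}, \eqref{saddle} and $u_1$. As $L(s,\chi)$ has no pole, Lemma \ref{decomp} becomes
\[
 (-1)^kL^{(k)}(1+z,\chi)=E(z)\bigl(1+Q(z)\bigr)\qquad(z\in\Omega).
\]
Here $E(z)\ne0$, and $|Q(z)|<1$ for $t>0$ by \eqref{Qb}. With conjugation it follows that, for large $k$, there are no zeros with $\sigma<1/2$ and $0<|t|\le10k$.
\end{proof}

\end{document}
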